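\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Ker{\operatorname{Ker}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\T{\widehat{T}}
\newcommand\J{\mathfrak{J}}

\begin{document}
\title{Maximal variation of hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $\geq 2$, and $A$ a very ample line bundle on $X$. We prove that for $k\geq 2$ the divisors in $|A^k|$ have as many moduli as the automorphisms of $X$ allow, except possibly when $k=2$ and $X$ is a quadric or a two-dimensional scroll. The same holds for the hyperplane sections of a complete intersection of codimension $\geq 2$, unless it is an intersection of two quadrics.
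\end{abstract}
\maketitle

\section{Introduction}
It is classical that the smooth hypersurfaces of degree $k\geq 3$ in $\P^n$ depend on $\binom{n+k}{k}-(n+1)^2$ moduli (see \cite{K-S}): the only way to move such a hypersurface without changing its isomorphism class is to apply a projective transformation. The \emph{maximal variation problem} \cite{B2,B-P} asks for which linear systems on other varieties the same is true. We solve it for the powers $A^k$, $k\geq 2$, of a very ample line bundle on an \emph{arbitrary} smooth projective variety $X$ of dimension $n\geq 2$. The answer is positive, except possibly when $k=2$ and $X$ is a quadric or a two-dimensional scroll (Theorem \ref{main}); both exceptions occur. For $k=1$ we settle the case of smooth complete intersections of codimension $\geq 2$, where the only exceptions are the intersections of two quadrics (Theorem \ref{ci}).

For an arbitrary $X$ the first result was known only for $k$ large, depending on $X$ and $A$ \cite[\S 6]{B2}. The bound $k\geq 2$ was obtained for K3 surfaces in \cite{D-H}. Bricalli and Pirola \cite{B-P} treat every very ample line bundle when $h^{n,0}\neq 0$ and $h^{n-1,0}=0$; this includes the complete intersections which are not Fano, but no uniruled variety. For hyperplane sections of hypersurfaces the question goes back to \cite{HMP}; after partial results, in particular \cite{PRT} and \cite{B1}, it was answered in degree $\geq 4$ in \cite{BMMN}.

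Both proofs come down to the injectivity of the multiplication by a general form. For $k=2$ this follows from a count: a quadric can be made to pass through so many general points of $X$ that a linear vector field tangent to $X$ along it must be tangent everywhere.

\section{Proofs}
We work over $\C$. Let $X$ be a smooth connected projective variety of dimension $n\geq 2$, with a very ample line bundle $A=\O_X(1)$. We put $V:=H^0(X,A)$ and $E:=V^*$, and view $X$ in the space $\P=\P(E)$ of lines in $E$. Let $c$ be its codimension, $d$ its degree, $N$ its normal bundle, and $G$ the group of projective transformations which preserve it. By a \emph{scroll} we mean a $\P^1$-bundle over a curve whose fibers are lines in $\P$.

Let $Y\in|\O_X(k)|$ be smooth, with equation $s=0$. The Kodaira--Spencer map
\[\kappa : H^0(X,\O_X(k))/\C s\rightarrow H^1(Y,T_Y)\]
is induced by the coboundary of the exact sequence
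\begin{equation}\label{normal}
0\rightarrow T_Y\rightarrow T_{X|Y}\rightarrow \O_Y(k)\rightarrow 0\,.
\end{equation}
Its kernel contains the tangent space to the orbit $G\cdot Y$. We say that $\O_X(k)$ has \emph{maximal variation modulo automorphisms} if the two spaces are equal for $Y$ general. When the divisors $Y$ have a moduli space, this means that the general fibers of the moduli map are finite unions of orbits. When $G$ is finite it means that $\kappa$ is injective, and we speak simply of \emph{maximal variation}.

\subsection{Reduction to linear vector fields}
The affine tangent spaces $\T_x\subset E$ form a vector bundle on $X$, with exact sequences
\begin{equation}\label{euler}
0\rightarrow \T\rightarrow E\otimes\O_X\rightarrow N(-1)\rightarrow 0\,,\qquad 0\rightarrow \O_X\rightarrow \T(1)\rightarrow T_X\rightarrow 0\,.
\end{equation}
The first one gives maps $E\rightarrow H^0(N(-1))$ and $\End(E)=V\otimes E\rightarrow H^0(N)$, both denoted by $\nu$. The section $\nu(\xi)$ vanishes at $x$ if and only if $\xi(x)\subset\T_x$; we then say that $\xi$ is \emph{tangent} to $X$ at $x$. The kernel $\mathfrak{a}$ of $\nu$ in $\End(E)$ contains the scalars, and $\mathfrak{a}/\C$ is the Lie algebra of $G$. We put $\Theta:=\nu(\End(E))$, and consider for $k\geq 2$ the property
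\[(P_k)\qquad \times s: H^0(N(-k))\rightarrow H^0(N)/\Theta\quad\mbox{is injective for some nonzero } s\in H^0(\O_X(k))\,.\]
It says that an endomorphism tangent to $X$ along the divisor $s=0$ belongs to $\mathfrak{a}$. If this holds for one $s$, it holds for $s$ general; clearly $(P_k)$ implies $(P_{k+1})$. For a hypersurface, $\times s$ is a multiplication map of the Jacobian ring, and the following criterion is the one of \cite{B1} and \cite[\S 2]{B2}.

\begin{prop}\label{crit}
Let $k\geq 2$; if $k=2$, assume that $X$ is not a scroll. If $(P_k)$ holds, $\O_X(k)$ has maximal variation modulo automorphisms.
\end{prop}
\pr Let $Y$ be general and $\tau\in\Ker\kappa$. There exists $\theta\in H^0(T_{X|Y})$ with normal component $\tau$. We first dispose of the case $X\cong\P^2$. If $Y$ is a plane curve of degree $e\neq 3$, we have $H^1(T_{\P^2}(-e))=0$, so $\theta$ extends to $X$. For plane cubics the orbits have codimension $1$ and $\kappa\neq 0$. From now on $X\not\cong\P^2$.

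Let $\varepsilon\in H^1(\O_Y)$ be the obstruction to lifting $\theta$ to a section of $\T(1)_{|Y}$. Up to a nonzero constant it is the contraction of $\theta$ with $\omega:=c_1(A)\in H^1(\Omega^1_X)$. Kodaira vanishing gives $H^0(\O_Y(1))=V$. So if $\varepsilon=0$, $\theta$ is induced by an element of $V\otimes E$ which is tangent to $X$ along $Y$; by $(P_k)$ this element belongs to $\mathfrak{a}$, and $\tau$ is tangent to $G\cdot Y$. It remains to prove that $\varepsilon=0$.

\smallskip
1) \emph{We have $\alpha(\theta)=0$ for all $\alpha\in H^0(\Omega^1_X)$.} Note that $\alpha(\theta)$ is a constant. It suffices to treat each element $\alpha$ of a fixed basis. The pairs $(y,[s])$ with $\alpha_y\neq 0$, $s(y)=0$ and $ds_y\wedge\alpha_y=0$ form an irreducible variety $Z$, of the same dimension as $|\O_X(k)|$. Near such a point $y$ there are coordinates with $\alpha=dz_1$. Since $k\geq 2$, some section $s$ has $2$-jet $z_1+z_2^2+\ldots+z_n^2$ at $y$, and then $(y,[s])$ is isolated in its fiber. Hence $Z\rightarrow|\O_X(k)|$ is dominant and generically finite.

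Let $y_1,\ldots,y_b$ ($b\geq 1$) be the points of the fiber over $Y$, and $\dot y_i$ their derivatives in the direction $\tau$. The sum of the $y_i$ in the Albanese variety of $X$ is a rational function of $Y\in|\O_X(k)|$, hence is constant; so $\sum\alpha(\dot y_i)=0$. The vectors $\dot y_i$ and $\theta(y_i)$ have the same normal component, and $\alpha$ vanishes on $T_{y_i}Y$. Therefore $b\,\alpha(\theta)=0$.

\smallskip
2) \emph{If $\varepsilon$ is the restriction of a class $\varepsilon'\in H^1(\O_X)$, it is zero.} Contraction with $\theta$ defines a map $K_X\rightarrow K_Y$. Since $\tau$ extends to a section of $\O_X(Y)$, this map factors through the residue $K_X(Y)\rightarrow K_Y$. The residue is zero on $H^{n-1}$, because the coboundary $H^{n-1}(K_Y)\rightarrow H^n(K_X)$ is bijective. Applying this to $\alpha\wedge\omega^{n-1}\in H^{n-1}(K_X)$ and using 1), we find $\int_Y\alpha\wedge\varepsilon\wedge\omega^{n-2}=0$. Thus $\int_X\alpha\wedge\varepsilon'\wedge\omega^{n-1}=0$ for all $\alpha$, and $\varepsilon'=0$ by the hard Lefschetz theorem.

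For $n\geq 3$ the restriction $H^1(\O_X)\rightarrow H^1(\O_Y)$ is bijective, so we are left with surfaces.

\smallskip
3) Suppose that $n=2$ and that $X$ carries a holomorphic $1$-form $\alpha\neq 0$. Let $F$ be the kernel of $\alpha:T_X\rightarrow\O_X$. It is a line bundle, and a subbundle of $T_X$ outside a finite set, which $Y$ avoids. By 1) we have $\theta\in H^0(F_{|Y})$. The image of $\bigwedge^2V\rightarrow H^0(\Omega^1_X(2))\rightarrow H^0(F^{-1}(2))$ has finitely many base points, so $F^{-1}(2)$ is nef. The corresponding rational map sends $x$ to the line of $\P$ through $x$ with direction $F_x$. It is generically finite unless $X$ is covered by lines, that is, unless $X$ is a scroll. Under our hypotheses $F^{-1}(k)$ is therefore nef and big, and $H^1(F(-k))=0$ by the Kawamata--Viehweg theorem. So $\theta$ extends to $X$, and 2) applies.

\smallskip
4) Suppose finally that $n=2$ and $H^1(\O_X)=0$. By (\ref{euler}) the class $\varepsilon$ is annihilated by $V$. Since $H^0(K_X(k))\rightarrow H^0(K_Y)$ is onto, it suffices by Serre duality to prove that
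\[V\otimes H^0(K_X(k-1))\rightarrow H^0(K_X(k))\]
is surjective. Let $C$ be a smooth hyperplane section. As $H^1(\O_X)=H^1(K_X(k-2))=0$, we are reduced to the surjectivity of $H^0(\O_C(1))\otimes H^0(K_C(k-2))\rightarrow H^0(K_C(k-1))$. This holds for all $k\geq 2$ and every very ample line bundle on a curve of genus $\geq 1$ \cite[\S 4.b]{G}. If $C$ is rational, $X$ is a rational scroll, because $X\not\cong\P^2$. Then $k\geq 3$ and $d\geq 2$, so $\deg K_C(k-2)\geq 0$ and the surjectivity is clear.\qed

\subsection{Tangency at general points}
In the next two lemmas we assume $c\geq 2$ and $d\geq c+3$, and we put
\[p:=n(c+1)+c+2+\binom{n+1}{2}\,.\]
We choose a general flag $\Lambda_0\subset\ldots\subset\Lambda_n=E$ with $\dim\Lambda_j=c+j+1$. The section $X_j:=X\cap\P(\Lambda_j)$ is transverse, has dimension $j$, spans $\P(\Lambda_j)$, and is irreducible for $j\geq 1$. The set $X_0$ consists of $d$ points in linearly general position, so it imposes at least $\min(d,2c+1)$ conditions on quadrics; and $X_j$ imposes at least $c+j+1$ more conditions than $X_{j-1}$. This gives Castelnuovo's estimate
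\begin{equation}\label{cast}
h^0(\O_X(2))\ \geq\ \min(d,2c+1)+n(c+1)+\binom{n+1}{2}\ \geq\ p+1\,.
\end{equation}
We write $\Theta(x_1,\ldots,x_i)$ for the space of sections in $\Theta$ vanishing at $x_1,\ldots,x_i$. Recall that a saturated subsheaf of rank $1$ of $N$ is invertible.

\begin{lem}\label{rank}
Assume that $\Theta(x_1,\ldots,x_p)\neq 0$ for general points $x_i$. Then there is a saturated subsheaf $Q\subset N$ of rank $1$, independent of the general points $x_i$, such that $\Theta(x_1,\ldots,x_p)\subset H^0(Q)$.
\end{lem}
\pr For general points, put $r_i:=\dim\Theta(x_1,\ldots,x_{i-1})-\dim\Theta(x_1,\ldots,x_i)$. This is the rank of the subsheaf of $N$ generated by $\Theta(x_1,\ldots,x_{i-1})$. The sequence $(r_i)$ is nonincreasing, and $r_{p+1}\geq 1$ by hypothesis.

The first $f:=n+c+2$ points form a projective frame, so a vector field on $\P$ is determined by its values at these points. Hence
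\[\sum_{i>f}r_i=\dim\Theta(x_1,\ldots,x_f)\leq nf\,.\]
On the other hand $2(p-f)=nf+n(c-1)>nf$. Therefore $r_p=1$.

Let $Q(x_1,\ldots,x_{p-1})$ be the saturation of the rank $1$ sheaf generated by $\Theta(x_1,\ldots,x_{p-1})$. It is determined by any nonzero element of $\Theta(x_1,\ldots,x_p)$, and this space is symmetric in the $p$ points. So $Q(x_1,\ldots,x_{p-1})$ does not change when one of its points is replaced by the general point $x_p$. Replacing the points one after the other, we see that it does not depend on them.\qed

\begin{lem}\label{bound}
Let $Q\subset N$ be a saturated subsheaf of rank $1$, and $W:=\Theta\cap H^0(Q)$. Then $\dim W\leq p+1$. If equality holds, $\mathfrak{a}$ consists of the scalars, and there is a $2$-dimensional subspace $U\subset E$ with $\nu(U)\subset H^0(Q(-1))$.
\end{lem}
\pr Let $X^\circ$ be the open set where $Q$ is a subbundle; our flag being general, $X_0\subset X^\circ$. For $x\in X^\circ$, let $F_x\subset E$ be the inverse image of the fiber of $Q(-1)$. It has dimension $n+2$ and contains $\T_x$. We have $W=\mathfrak{s}/\mathfrak{a}$, where $\mathfrak{s}$ is the space of endomorphisms $\xi$ such that $\xi(x)\subset F_x$ for all $x\in X^\circ$.

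By transversality $\dim(F_x\cap\Lambda_0)=2$ for $x\in X_0$. Since $X_0$ contains a projective frame of $\P(\Lambda_0)$, the endomorphisms of $\Lambda_0$ which map each $x\in X_0$ into $F_x$ form a space of dimension $\leq c+3$. As $\End(\Lambda_0)$ has codimension $n(c+1)$ in $\Hom(\Lambda_0,E)$, the restriction of $\mathfrak{s}$ to $\Lambda_0$ has dimension $\leq n(c+1)+c+3$.

For $j\geq 1$, let $U_j$ be the intersection of the spaces $F_x$ for $x\in X_j\cap X^\circ$. If $\xi\in\mathfrak{s}$ vanishes on $\Lambda_{j-1}$, its restriction to $\Lambda_j$ is of the form $u\otimes v$, where $u$ is a fixed equation of $\Lambda_{j-1}$ and $v\in U_j$. Thus
\begin{equation}\label{sum}
\dim\mathfrak{s}\leq n(c+1)+c+3+\sum_{j=1}^n\dim U_j\,.
\end{equation}
We have $U_1\supset\ldots\supset U_n$; we put $U:=U_n$. Let us bound these spaces.

\smallskip
$a)$ \emph{$\dim U_1\leq n$.} Otherwise $U_1\cap\Lambda_1$ contains a $2$-dimensional subspace $D$. For $x$ general in the curve $X_1$, the $3$-dimensional space $F_x\cap\Lambda_1$ is equal to $D+x$, and contains the tangent line to $X_1$ at $x$. The projection from $\P(D)$ is then constant on $X_1$. So $X_1$ is a plane curve, which contradicts $c\geq 2$.

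\smallskip
$b)$ \emph{If $U_j=U_{j+1}$, then $U_j=U$.} We use an argument familiar from the lifting problem (compare \cite{C-C}). Since the flag is general, $U_j$ does not change when $\Lambda_j$ is replaced by another general hyperplane of $\Lambda_{j+1}$. Two general subspaces of dimension $c+j+1$ are joined by a chain of such moves: choose general bases, and exchange the vectors one at a time. So $U_j$ is independent of the general subspace $\Lambda_j$, and lies in $F_x$ for all $x\in X^\circ$.

\smallskip
$c)$ \emph{$\dim U\leq 2$.} We may assume $U\neq 0$. Since $X$ is not a cone, $\nu$ is injective on $E$; hence $F_x=\T_x+U$ for $x$ general. The general fibers of the projection of $X$ from $\P(U)$ have therefore dimension $\dim U-1$. The space $F_x$ is constant along them, because $F_x/U$ is the affine tangent space to the image. By Zak's theorem on tangencies \cite[Chapter I]{Z}, a proper linear subspace of $\P$ of dimension $n+1$ is tangent to $X$ along a subvariety of dimension at most $1$. This applies to $\P(F_x)$ since $c\geq 2$, and proves our claim.

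\smallskip
It follows that $\dim U_j\leq n+1-j$ for $j<n$. Now (\ref{sum}) gives $\dim\mathfrak{s}\leq p+\dim U$, that is, $\dim W\leq p+\dim U-\dim\mathfrak{a}$. Since $\dim U\leq 2$ and $\dim\mathfrak{a}\geq 1$, the lemma follows.\qed

\subsection{Quadric sections}
We now drop the assumptions on $c$ and $d$.

\begin{prop}\label{P2}
If $X$ is not a quadric hypersurface, $(P_2)$ holds.
\end{prop}
\pr There is nothing to prove if $c=0$.

\smallskip
1) Assume $c\geq 2$ and $d\geq c+3$, and suppose that $(P_2)$ fails. Then every $Y\in|\O_X(2)|$ lies in the zero locus of a nonzero element of $\Theta$. By (\ref{cast}) we have $\dim|\O_X(2)|\geq p$, so $p$ general points of a general $Y$ are general points of $X$. Lemma \ref{rank} provides a sheaf $Q$ such that the linear system $|W|\subset|Q|$, with $W=\Theta\cap H^0(Q)$, has a member containing the general $Y$. A given divisor contains only finitely many $Y$, so $\dim W\geq h^0(\O_X(2))\geq p+1$. By Lemma \ref{bound} these are equalities. Consequently the general member of $|W|$ contains a general $Y$; moreover $\mathfrak{a}=\C$, and we have a subspace $U$ as in that lemma.

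For $v\neq 0$ in $U$, the section $\nu(v)$ is nonzero and $W$ contains $V\cdot\nu(v)$. So the map defined by $W$ is birational onto its image. By Bertini's theorem the moving part of a general member of $|W|$ is reduced and irreducible, hence equal to $Y$. The fixed part is therefore the divisor of a section $q$ of $Q(-2)$. It divides all elements of $V\cdot\nu(v)$, hence it divides $\nu(v)$. If $(v,v')$ is a basis of $U$, we can thus write $\nu(v)=wq$ and $\nu(v')=w'q$, with $w,w'$ nonzero in $V$. Then $w'\otimes v-w\otimes v'$ is an element of $\mathfrak{a}$ of rank $1$ or $2$. It is not a scalar, a contradiction.

\smallskip
2) Assume $c\geq 2$ and $d\leq c+2$. Then $X$ is a variety of minimal degree or a del Pezzo manifold \cite[Chapter I]{F}. Its general curve section $C$ is a rational normal curve of degree $\geq 3$ or an elliptic normal curve of degree $\geq 4$; if $C$ is an elliptic quartic, $X$ is an intersection of two quadrics.

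Apart from this last case, the ideal $I$ of $C$ in the polynomial ring $R$ is generated by quadrics, with linear relations \cite[Theorem 4.a.1]{G}. This is known to imply $H^0(N_C(-2))=0$. Indeed a homomorphism $I\rightarrow R/I$ of degree $-2$ lifts to $R$, because $I$ contains no linear form; and $\Hom(I,R)=R$ since $c\geq 2$. As $N_{|C}=N_C$, we get $H^0(N(-2))=0$.

An intersection of two quadrics has equations $F_1=\sum x_i^2$ and $F_2=\sum\lambda_ix_i^2$, with $n+3\geq 5$ distinct numbers $\lambda_i$. Take $s=\sum\lambda_i^3x_i^2$. Suppose that a linear vector field $\xi$ satisfies $\xi F_1\equiv as$ and $\xi F_2\equiv bs$ modulo $(F_1,F_2)$, with $a,b\in\C$. The coefficient of $x_i^2$ in $\xi F_2$ is $\lambda_i$ times its coefficient in $\xi F_1$. So all the $\lambda_i$ are roots of a polynomial $a\lambda^4-b\lambda^3+(\mbox{terms of degree}\leq 2)$, and $a=b=0$.

\smallskip
3) Assume $c=1$ and $d\geq 4$. We have $H^0(T_{X|H})=0$ for a general hyperplane section $H$, by \cite{BMMN} or by Proposition \ref{lin} below. An endomorphism tangent to $X$ along the union of two such sections is then a scalar on each of the two hyperplanes, hence a scalar.

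\smallskip
4) Assume that $X$ is a cubic hypersurface, with Jacobian ring $\J$. This ring is the quotient of a polynomial ring by a regular sequence of quadrics; it is Gorenstein, with socle in degree $n+2\geq 4$. We must show that $\times s:\J_1\rightarrow\J_3$ is injective for a general quadric $s$. If not, we can choose locally a nonzero element $q\in\J_1$, depending holomorphically on $s$, such that $sq=0$. As in \cite{BFP} we differentiate this relation: for each quadric $t$, the derivative $q_t$ in the direction $t$ satisfies $tq+sq_t=0$. Multiplying by $q$ gives $tq^2=0$ for all $t$, hence $q^2=0$ by duality, and then $qq_t=0$. Two independent quadrics of the Jacobian ideal have no common factor, so $q_t\in\C q$. Therefore $tq=0$ for all $t$, and $q=0$, a contradiction.\qed

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $\geq 2$, $A$ a very ample line bundle on $X$, and $k\geq 2$. Then $A^k$ has maximal variation modulo automorphisms, except possibly when $k=2$ and $|A|$ embeds $X$ as a quadric hypersurface or a two-dimensional scroll.
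\end{thm}
\pr If $X$ is not a quadric, $(P_k)$ holds for all $k\geq 2$ by Proposition \ref{P2}. For a quadric and $k\geq 3$ it holds because $H^0(N(-k))=0$. We conclude by Proposition \ref{crit}.\qed

\medskip
\noindent\emph{Remarks}$.-\ 1)$ The exceptions are needed. On a quadric, the general orbit in $|\O_X(2)|$ has codimension $n$, whereas an intersection of two quadrics in $\P^{n+1}$ has $n-1$ moduli. On a rational scroll of degree $d\geq 3$ we have $\dim|\O_X(2)|=3d+2$ and $\dim G\leq d+3$; but the quadric sections are hyperelliptic of genus $d-1$, so they have at most $2d-3$ moduli.

\smallskip
2) In most cases the method gives generic injectivity. \emph{Assume $c\geq 4$, $d\geq c+5$ and $k\geq 2$, and let $Y$ be general in $|\O_X(k)|$. Then every projective transformation $\gamma$ with $\gamma(Y)\subset X$ belongs to $G$.}

Indeed, put $r:=p+1$. Lemmas \ref{rank} and \ref{bound} give $\Theta(x_1,\ldots,x_r)=0$ for general points, and the first inequality in (\ref{cast}) gives $\dim|\O_X(k)|>r$. If the assertion is false, there is an irreducible variety $B$ of pairs $(Y,\gamma)$, with $Y$ smooth, $\gamma(Y)\subset X$ and $\gamma\notin G$, which dominates $|\O_X(k)|$. Composing $\gamma$ with elements of $G$, we can assume $\dim B>r+\dim G$. Consider the map
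\[(Y,\gamma,x_1,\ldots,x_r)\mapsto(y_1,\ldots,y_r):=(\gamma x_1,\ldots,\gamma x_r)\in X^r\,,\qquad (Y,\gamma)\in B,\ x_i\in Y\,.\]
Since $Y$ is a component of $X\cap\gamma^{-1}X$, each fiber is quasi-finite over $\{\gamma\mid\gamma^{-1}y_i\in X\mbox{ for all }i\}$. At a general point of the source the $x_i$ are general in $X$, so the tangent space to this scheme is $\mathfrak{a}/\C$. Hence $\dim B+r(n-1)\leq rn+\dim G$, a contradiction.

\subsection{Complete intersections}
We now assume that $X$ is a complete intersection of type $(d_1,\ldots,d_c)$, with $d_i\geq 2$, and put $\sigma:=\sum(d_i-1)$. For a sheaf $\mathcal{F}$ we write $H^i_*(\mathcal{F}):=\bigoplus_jH^i(\mathcal{F}(j))$.

\begin{lem}\label{socle}
Let $Y$ be a smooth complete intersection of type $(d_1,\ldots,d_c)$ and dimension $m\geq 2$, with $\sigma\geq 3$. Put $V':=H^0(\O_Y(1))$.

$a)$ We have $H^0(T_Y(1))=0$.

$b)$ An element of $V'\cdot H^1(T_Y(-1))\subset H^1(T_Y)$ which is annihilated by $V'$ is zero.

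$c)$ Assume that $\O_Y(1)$ generates $\Pic(Y)$. For $j\leq -1$, an element of $H^1(T_Y(j))$ which is annihilated by two independent linear forms is zero.
\end{lem}
\pr Let $J$ be the dual of the affine tangent bundle of $Y$, and $P:=\bigoplus\O_Y(1-d_i)$. Taking exterior powers in the duals of the sequences (\ref{euler}) for $Y$ gives exact sequences
\begin{gather}
0\rightarrow S^iP\rightarrow S^{i-1}P\otimes V'\rightarrow\ldots\rightarrow\textstyle\bigwedge^iV'\otimes\O_Y\rightarrow\bigwedge^iJ\rightarrow 0\,,\label{res}\\
0\rightarrow\Omega^i_Y(i)\rightarrow\textstyle\bigwedge^iJ\rightarrow\Omega^{i-1}_Y(i)\rightarrow 0\,.\label{wedge}
\end{gather}
Recall that $H^l_*(\O_Y)=0$ for $0<l<m$, and that $K_Y=\O_Y(\sigma-m-1)$. In particular $T_Y\cong\Omega_Y^{m-1}(m+1-\sigma)$.

\smallskip
$a)$ Let $0<i<m$. By (\ref{res}), every section of $\bigwedge^iJ$ is the restriction of a constant $i$-form to the punctured cone over $Y$; it is therefore a closed form $\beta$, homogeneous of weight $i$. If it lies in $\Omega^i_Y(i)$, its contraction with the Euler field is zero, and Cartan's formula gives $i\beta=0$. We recover the known vanishing
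\begin{equation}\label{van}
H^0(\Omega^i_Y(t))=0\qquad\mbox{for } 0<i<m \mbox{ and } t\leq i\,.
\end{equation}
Since $m+2-\sigma\leq m-1$, this proves $a)$.

\smallskip
$b)$ For $i=m-1$, the sequences (\ref{wedge}) and (\ref{res}) give homomorphisms of graded modules
\[H^1_*(T_Y)\xrightarrow{\ \varphi\ }H^1_*(\textstyle\bigwedge^{m-1}J\,(2-\sigma))\xrightarrow{\ \psi\ }H^m_*(S^{m-1}P\,(2-\sigma))\,,\]
and $\psi$ is injective. The bundle $S^{m-1}P\,(2-\sigma)$ is a sum of line bundles $\O_Y(a)$ with $a\leq 3-m-\sigma<\sigma-m-1$. For such $a$, Serre duality shows that no nonzero element of $H^m(\O_Y(a))$ is annihilated by $V'$. So our element belongs to $\Ker\varphi$.

In degree $0$, $\Ker\varphi$ is a quotient of $H^0(\Omega_Y^{m-2}(m+1-\sigma))$. This space vanishes for $m\geq 3$ by (\ref{van}), and also for $m=2$, $\sigma\geq 4$. If $m=2$ and $\sigma=3$, the kernel is spanned by the hyperplane class in $H^1(\Omega^1_Y)\cong H^1(T_Y)$. Its image under the coboundary $\partial:H^1_*(T_Y)\rightarrow H^2_*(\O_Y)$ of the second sequence (\ref{euler}) is a nonzero multiple of its square, hence is nonzero. But the image of $\partial$ is annihilated by $V'$, so $\partial$ vanishes on $V'\cdot H^1(T_Y(-1))$. This proves $b)$.

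\smallskip
$c)$ Under our hypothesis two independent linear forms cut out a subscheme $Z$ of codimension $2$ in $Y$. From the Koszul sequence
\[0\rightarrow T_Y(j)\rightarrow T_Y(j+1)^{\oplus 2}\rightarrow\mathcal{I}_Z\otimes T_Y(j+2)\rightarrow 0\]
we see that the classes they annihilate come from $H^0(\mathcal{I}_Z\otimes T_Y(j+2))$, which is zero by $a)$.\qed

\medskip
We will also need the \emph{socle lemma} of Huneke and Ulrich \cite{H-U}, which is applied to hypersurfaces in \cite{BMMN}. Let $M$ be a finitely generated graded module over a polynomial ring over $\C$, and $u$ a general linear form. If $\times u:M_{i}\rightarrow M_{i+1}$ is not injective, then $M/uM$ contains a nonzero element of degree $\leq i$ which is annihilated by all linear forms.

\begin{prop}\label{lin}
If $\sigma\geq 3$, we have $H^0(T_{X|Y})=0$ for a general hyperplane section $Y$ of $X$.
\end{prop}
\pr If $n=2$, $X$ is not Fano, so $\O_X(1)$ has maximal variation by \cite[Theorem C]{B-P}. Since $H^0(T_Y)=H^1(\O_X)=0$, this is equivalent to our assertion.

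Let $n\geq 3$, and suppose that the assertion fails. By semicontinuity it fails for every smooth $Y$. We take $Y$ very general, so that $\O_Y(1)$ generates $\Pic(Y)$. This is the Lefschetz theorem if $n\geq 4$; if $n=3$ it is the Noether--Lefschetz theorem of \cite{M}, which applies because $h^{2,0}(Y)>h^{2,0}(X)=0$.

Let $S$ be the homogeneous coordinate ring of $Y$, $V':=S_1$, and let $g\in H^1(T_Y(-1))$ be the class of the extension (\ref{normal}). Since $H^1_*(\O_Y)=0$ and $H^0(T_Y)=0$, we have
\[H^0(T_{X|Y})\cong K:=\{\ell\in V'\mid \ell g=0\}\,,\qquad H^1_*(T_{X|Y})\cong H^1_*(T_Y)/Sg\,.\]
The module $M:=H^1_*(T_X)$ has finite length. Let $u$ be an equation of $Y$. As $H^0(T_X)=0$ (Lemma \ref{socle} $a)$ for $X$), the kernel of $\times u:M_{-1}\rightarrow M_0$ is isomorphic to $K\neq 0$; and $M/uM$ embeds into $H^1_*(T_{X|Y})$. So the socle lemma gives a class $z\in H^1(T_Y(j))$, with $j\leq -1$, such that
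\[z\notin Sg\qquad\mbox{and}\qquad V'z\subset Sg\,.\]
If $j\leq -2$ or $V'g=0$, the space $V'z$ has dimension $\leq 1$, and $z=0$ by Lemma \ref{socle} $c)$. Therefore $j=-1$, $K\neq V'$, and $V'z\subset V'g$.

For $\ell\in K$ we have $V'\ell z\subset V'\ell g=0$, hence $\ell z=0$ by Lemma \ref{socle} $b)$. Thus $z$ and $g$ both define linear maps $V'/K\rightarrow V'g$, and the second one is an isomorphism. Choose $\lambda\in\C$ such that the map defined by $z-\lambda g$ is not injective. The class $z-\lambda g$ is then annihilated by a subspace of $V'$ strictly larger than $K$, hence of dimension $\geq 2$. By Lemma \ref{socle} $c)$ we get $z=\lambda g$, a contradiction.\qed

\begin{thm}\label{ci}
Let $X$ be a smooth nondegenerate complete intersection of dimension $\geq 2$ and codimension $\geq 2$. Then $\O_X(1)$ has maximal variation if and only if $X$ is not an intersection of two quadrics.
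\end{thm}
\pr If $X$ is not an intersection of two quadrics we have $\sigma\geq 3$, so $\kappa$ is injective by Proposition \ref{lin} and (\ref{normal}). If it is, $|\O_X(1)|$ has dimension $n+2$, while its members have at most $n-1$ moduli.\qed

\medskip
\noindent\emph{Remark}$.-$ On an arbitrary variety the case $k=1$ has further exceptions. Besides cubic surfaces and scrolls, one can take the plane blown up at four general points, embedded by the curves of degree $e\geq 4$ through these points. Here $G$ is finite, but the fibers of the moduli map have dimension at least $4$. We do not know the complete list of exceptions.

\end{document}
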